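\documentclass[12pt]{iopart}
\usepackage{cite}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\one}{{\bf 1}}
\newcommand{\id}{{\rm id}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title[Exact capacity of the black hole channel]{Exact classical capacity of quantum black holes probed with single quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole responds to an incident quantum by reflection and stimulated emission, so a message encoded in such quanta can be read from the outgoing radiation. The best rate has been known only in special cases, because the sender may entangle successive signals. Here we determine it for signals consisting of one quantum spread over any number of equivalent modes, at every temperature and every reflectivity. Entanglement does not help: the capacity is attained by putting each quantum into a definite mode and counting the outgoing particles. This scheme is also optimal to second order in the block length, and above capacity the probability of correct decoding vanishes exponentially. The proof rests on a determinant inequality, which shows more generally that every Hadamard channel followed by depolarizing noise has strongly additive Holevo information.
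\end{abstract}
\pacs{04.70.Dy, 03.67.Hk, 03.65.Ud}
\maketitle

\section{Introduction}
The radiation that a black hole emits spontaneously is thermal, and bears no trace of what has fallen in~\cite{Hawking}. A black hole that is struck by a quantum does more than radiate spontaneously, however. It may reflect the quantum, and it is stimulated to emit copies of it~\cite{BM,PW,Sorkin}. Adami and Ver Steeg~\cite{AV} treated these processes as a communication channel from past to future null infinity, with Hawking radiation as the noise. They encoded a bit in the choice between a particle and an antiparticle and found a positive Holevo information. A suitably coded message can therefore be read outside the horizon.

How fast can it be read? The Holevo information of a set of signals is an achievable rate~\cite{Holevo,SW}, but it need not be the capacity. Codewords may be entangled across many uses of a channel, and for some channels this increases the rate~\cite{Hastings}. For black holes the possibility has been excluded in three situations. Signals sent during the collapse (``early-time'' signals) see the Unruh channel, which belongs to the additive class of Hadamard channels~\cite{Bradler,BHTW,JBW}. Late-time signals that are strongly absorbed see an entanglement-breaking channel~\cite{BA14,BA15}, and such channels are additive too~\cite{Shor}. Finally, a recent theorem of Zhen and Wang on channels with a qubit input~\cite{ZW} covers a quantum confined to two modes. None of these results applies to a quantum that has three or more modes available and meets a partly reflecting black hole. The known capacity under a constraint on the mean energy~\cite{GGCH,BA15} does not answer the question either. It is attained with coherent states of indefinite particle number, and we will see that it strictly exceeds what a single quantum can carry.

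Here we obtain the exact capacity for one quantum in $d$ equivalent modes, for all $d$ and all values of the temperature and reflectivity. We also obtain the optimal number of messages at finite block length up to a polynomial factor, with arbitrary entangled codewords and arbitrary joint measurements allowed. We first write the channel as a direct sum of cloning machines mixed with white noise. We then treat early-time signals, for which the white noise is absent, and prove an inequality for determinants that is more flexible than the known entropy inequality. This flexibility lets us restore the noise for late-time signals at no loss. The capacity and the bounds on the decoding error then follow by induction on the number of signals.

\section{Formalism}
We set $\hbar=c=G=k=1$ and use natural logarithms. We work in the model of~\cite{Sorkin,AV}: a free complex scalar field on a fixed Schwarzschild background of temperature $T$. An outgoing mode of frequency $\omega$ is annihilated by
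\be
A=\alpha a-\beta b^\dagger+\gamma c\;,\qquad \alpha^2-\beta^2+\gamma^2=1\;, \label{bog}
\ee
where $c$ carries the signal and the horizon modes $a$ and $b$ are in their vacuum. For a late-time signal and absorptivity $\Gamma$,
\be
\gamma^2=1-\Gamma\;,\qquad \beta^2=\frac{\Gamma}{e^{\omega/T}-1}\;,\qquad \alpha^2=\frac{\Gamma}{1-e^{-\omega/T}}\;.
\ee
An early-time signal enters in the very mode that is amplified, which is the case $\alpha=0$, $\beta^2=1/(e^{\omega/T}-1)$ of (\ref{bog}). We assume only that $\beta$ and $\gamma$ are non-zero, and put
\be
z=\frac{\beta^2}{1+\beta^2}\;,\qquad \eta=\frac{\gamma^2}{1+\beta^2}\in(0,1]\;.
\ee

With $\tilde c=(\gamma c+\alpha a)/\sqrt{1+\beta^2}$ we have $A=\sqrt{1+\beta^2}\,\tilde c-\beta b^\dagger$. An incident quantum thus survives a beam splitter with probability $\eta$, after which the mode is amplified. The amplifier turns the vacuum into $n$ quanta with probability $(1-z)z^n$, and one quantum into $n$ with probability $(1-z)^2nz^{n-1}$. The outgoing state is diagonal in particle number, with the familiar probabilities~\cite{BM,PW}
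\be
\fl p(n|0)=(1-z)z^n\;,\qquad p(n|1)=r(n)\,p(n|0)\;,\qquad r(n)=1-\eta+\frac{\eta\, n}{\beta^2}\;. \label{prob}
\ee

Now let the sender use $d\geq2$ modes that are scattered independently with the same coefficients. These may be the particle and antiparticle modes of~\cite{AV}, the $2\ell+1$ partial waves of angular momentum $\ell$, or successive narrow-band wave packets. A signal is a one-particle state $\sum_i\phi_ic_i^\dagger|0\ra$, or more generally a $d\times d$ density matrix $\rho$. Equation (\ref{bog}) keeps its form under a common unitary change of basis for the $d$ modes. For a pure signal we may therefore take $\phi$ to be the first mode, and read off the output from (\ref{prob}). By linearity, the black hole channel is
\be
\cN(\rho)=(1-z)^d\,z^{\hat N}\Bigl(1-\eta+\frac{\eta}{\beta^2}\sum_{i,j}\rho_{ij}A_i^\dagger A_j\Bigr)\;, \label{channel}
\ee
where $\hat N=\sum_iA_i^\dagger A_i$.

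The output commutes with $\hat N$. The sector with $n$ quanta has dimension $d_n={n+d-1\choose n}$, and on it $\Tr A_i^\dagger A_j=\delta_{ij}nd_n/d$. Hence
\be
\cN=\bigoplus_{n=0}^\infty w_n\,\cN_n\;,\qquad w_n=(1-z)^dz^nd_n\,r(n/d)\;, \label{blocks}
\ee
with probabilities $w_n$ that do not depend on the signal. For $n\geq1$,
\be
\fl \cN_n(\rho)=\lambda_n\,\cC_n(\rho)+(1-\lambda_n)\frac{\one}{d_n}\;,\qquad
\cC_n(\rho)=\frac{d}{nd_n}\sum_{i,j}\rho_{ij}A_i^\dagger A_j\;,\qquad
\lambda_n=\frac{\eta\,n}{d\beta^2\,r(n/d)}\;. \label{noisy}
\ee
Here $\cC_n$ is the universal $1\to n$ cloning machine~\cite{Werner,JBW}. The second term is the Hawking radiation that remains when the quantum is lost. The sector $n=0$ is one-dimensional and carries no information, and we omit it when $w_0=0$. By unitary covariance, all pure signals give $\cN_n(\rho)$ the same spectrum.

We will bound entropies by way of determinants. For a positive matrix $X$ and $t\geq0$, define
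\be
\Delta_X(t)=\log\det(\one+tX)\;.
\ee
This is concave in $X$ and in $t$. An integration by parts gives
\be
S(X)\equiv-\Tr X\log X=\int_0^\infty\bigl[\Delta_X(t)-\log(1+t)\,\Tr X\bigr]\frac{dt}{t^2}\;. \label{entint}
\ee
Rescaling $t$ shows in the same way that, with positive constants $k_\nu$,
\be
\Tr X^\nu&=&k_\nu\int_0^\infty\Delta_X(t)\,\frac{dt}{t^{1+\nu}}\qquad(0<\nu<1)\;, \label{renlow}\\
\Tr X^\nu&=&k_\nu\int_0^\infty\bigl[t\,\Tr X-\Delta_X(t)\bigr]\frac{dt}{t^{1+\nu}}\qquad(1<\nu<2)\;. \label{renhigh}
\ee
Among density matrices, a larger $\Delta_X(t)$ for all $t$ thus means a larger von Neumann entropy, and larger R\'enyi entropies up to order two.

\section{Entangled signals in early-time modes}
\label{early}
For early-time signals $\eta=1$, so that each $\cN_n$ is a pure cloning machine. The only property of $\cC_n$ that we use is that it is a {\em Hadamard channel}. This means a channel $\cH$ with a dilation $V$ into output $B$ and environment $E$ whose complementary channel measures the input and prepares a state:
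\be
\cH^c(\rho)=\Tr_B V\rho V^\dagger=\sum_x\la f_x|\rho|f_x\ra\,e_x\;,\qquad\sum_x|f_x\ra\la f_x|=\one\;. \label{had}
\ee
The $e_x$ are density matrices on $E$. All spaces in this section and the next are finite-dimensional, and all sums over $x$ are finite.

That $\cC_n$ has this property is known~\cite{Bradler,JBW}, and is quickly checked. Take $V|i\ra=(d/nd_n)^{1/2}\sum_\xi A_i^\dagger|\xi\ra\otimes|\xi\ra$, where $\xi$ runs over the occupation basis of the $(n-1)$-particle sector. Then $\cC_n^c(\rho)$ is the transpose of $(d/nd_n)\sum\rho_{ij}A_jA_i^\dagger$. Between $A_j$ and $A_i^\dagger$ insert $\one=d_n\int|\phi^n\ra\la\phi^n|\,d\phi$, where $|\phi^n\ra$ has $n$ quanta in the mode $\phi$ and $d\phi$ is the uniform probability measure on unit vectors. Since $A_j|\phi^n\ra=\sqrt n\,\phi_j|\phi^{n-1}\ra$,
\be
\cC_n^c(\rho)=d\int\la\phi|\rho|\phi\ra\;|\bar\phi^{\,n-1}\ra\la\bar\phi^{\,n-1}|\;d\phi\;.
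\ee
Carath\'eodory's theorem replaces the integral by a finite convex combination, which has the form (\ref{had}).

For cloners, $\dim E=d_{n-1}\leq d_n=\dim B$. The same inequality can be arranged for every Hadamard channel, by taking $E$ to be the support of $\cH^c(\one)$. Indeed, the Choi matrix of $\cH^c$ is separable and has rank at most $\dim B$, and the rank of a separable state is at least the rank of each marginal~\cite{HSTT}. We write $D=\dim B$ and regard $E$ as a subspace of a $D$-dimensional space.

If the signal is entangled with other systems, the environment ends up in a separable state with them. We therefore begin by estimating determinants of separable operators. Let $P_x$ and $Y_x$ be positive operators on two different spaces. Let $P=\sum_xP_x$ have eigenvectors $|j\ra$ and eigenvalues $\pi_j$, and for $\pi_j>0$ define the probability distribution
\be
q(x|j)=\la j|P_x|j\ra/\pi_j\;.
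\ee
Every $P_x$ is supported on the support of $P$, to which we restrict for the moment. The operators $\tilde P_x=P^{-1/2}P_xP^{-1/2}$ sum to the identity. With $Z=\sum_x\tilde P_x\otimes Y_x$ we have
\be
\log\det\Bigl(\one+\sum_xP_x\otimes Y_x\Bigr)=\log\det(P\otimes\one)+\Tr\log(P^{-1}\otimes\one+Z)\;. \label{split}
\ee
For $u>0$ put $G=\sum_x\tilde P_x\otimes e^{-uY_x}$. The logarithm is operator concave, so Jensen's operator inequality~\cite{Choi} gives $-uZ\leq\log G$. The trace of the exponential is monotone, and the Golden--Thompson inequality $\Tr e^{H_1+H_2}\leq\Tr e^{H_1}e^{H_2}$ holds for Hermitian $H_1,H_2$~\cite{Bhatia}. Therefore
\be
\fl \Tr e^{-u(P^{-1}\otimes\one+Z)}\leq\Tr\bigl[(e^{-uP^{-1}}\otimes\one)\,G\bigr]=\sum_{j,x}q(x|j)\,\Tr e^{-u(\pi_j^{-1}+Y_x)}\;.
\ee
Insert this into $\log y=\int_0^\infty(e^{-u}-e^{-uy})\,du/u$. The terms $e^{-u}$ agree on the two sides because $\sum_xq(x|j)=1$. The last term of (\ref{split}) is thus at least $\sum_{j,x}q(x|j)\Tr\log(\pi_j^{-1}+Y_x)$, and we obtain
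\be
\log\det\Bigl(\one+\sum_xP_x\otimes Y_x\Bigr)\geq\sum_{j:\,\pi_j>0}\;\sum_xq(x|j)\,\log\det(\one+\pi_jY_x)\;. \label{sep}
\ee
The normalization by $P$ is the one King used, together with the Lieb--Thirring inequality, to bound Schatten norms of entanglement-breaking channels~\cite{KingEB}.

We now transfer (\ref{sep}) from the environment to the output by purification, as in~\cite{KMNR,HolevoC}. Let $\sigma$ be any positive operator, not necessarily normalized, on the input and a further system $R$. Let $\sigma_x=\la f_x|\sigma|f_x\ra$, an operator on $R$, and discard those $x$ for which it vanishes. Purify $\sigma$ to a vector $|\psi\ra$ using a system $R'$. The marginals of $V|\psi\ra$ on $BR$ and on $ER'$ have the same non-zero eigenvalues. The first is $(\cH\otimes\id)(\sigma)$. The second is $\sum_xe_x\otimes\sigma'_x$, where $\sigma'_x$ is the marginal on $R'$ of the vector $\la f_x|\psi\ra$. The marginal of that vector on $R$ is $\sigma_x$, so $\sigma_x$ and $\sigma'_x$ also have the same non-zero eigenvalues.

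Choose {\em arbitrary} weights $p_x>0$, and apply (\ref{sep}) with $P_x=p_xe_x$ and $Y_x=\sigma'_x/p_x$. The result is
\be
\fl \log\det\bigl[\one+(\cH\otimes\id)(\sigma)\bigr]\geq\sum_{j:\,\pi_j>0}\;\sum_xq(x|j)\,\log\det\Bigl(\one+\frac{\pi_j}{p_x}\,\sigma_x\Bigr)\;, \label{hadineq}
\ee
where $\pi_j$ and $|j\ra$ diagonalize $\sum_xp_xe_x$, and $q(x|j)=p_x\la j|e_x|j\ra/\pi_j$.

With the obvious weights $p_x\propto\Tr\sigma_x$, equations (\ref{hadineq}) and (\ref{entint}) recover the known additivity for early-time signals. What we need next is the freedom to choose the weights differently.

\section{Entangled signals in late-time modes}
\label{late}
When $0<\alpha^2\beta^2<\gamma^2$, the black hole channel is neither Hadamard nor entanglement breaking. This can be seen in the sector $n=1$, which is a depolarizing channel with $1/(d+1)<\lambda_1<1$. It preserves some entanglement, and it needs an environment of dimension $d^2$, larger than its output. Nor can we bound the entropies of the two terms in (\ref{noisy}) separately. That would amount to telling the receiver whether the quantum was lost, and would overestimate the capacity.

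We treat a general Hadamard channel followed by depolarizing noise,
\be
\cG(\rho)=\lambda\,\cH(\rho)+\kappa\,\one\,\Tr\rho\;,\qquad\kappa=(1-\lambda)/D\;,\qquad0\leq\lambda\leq1\;. \label{general}
\ee
Let $\sigma$ be a density matrix on the input and $R$, with marginals $\sigma_{\rm in}$ and $\sigma_R$. The joint output is
\be
\Omega=(\cG\otimes\id)(\sigma)=\lambda\,(\cH\otimes\id)(\sigma)+\kappa\,\one\otimes\sigma_R\;.
\ee
Put $p_x=\Tr\sigma_x$ and $\hat\sigma_x=\sigma_x/p_x$, so that $\sigma_R=\sum_xp_x\hat\sigma_x$ and $\sum_xp_xe_x=\cH^c(\sigma_{\rm in})$. Let $\pi_j$ and $|j\ra$, for $j=1,\ldots,D$, be the eigenvalues and eigenvectors of $\cH^c(\sigma_{\rm in})$, including the zero eigenvalues, and set
\be
\mu_j=\kappa+\lambda\pi_j\;.
\ee

The noise term acts non-trivially only on $R$, so that inside a determinant it can be absorbed into the state. With $K=\one+t\kappa\sigma_R$ acting on $R$,
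\be
\Delta_\Omega(t)=D\log\det K+\log\det\Bigl[\one+(\cH\otimes\id)\bigl(t\lambda\,K^{-1/2}\sigma K^{-1/2}\bigr)\Bigr]\;. \label{filter}
\ee
We apply (\ref{hadineq}) to the filtered operator $t\lambda K^{-1/2}\sigma K^{-1/2}$, but with the weights $p_x$ of the {\em unfiltered} state. (For $t\lambda=0$ there is nothing to estimate.) The terms on its right-hand side become $\log\det(\one+t\lambda\pi_jK^{-1/2}\hat\sigma_xK^{-1/2})$. Assigning one of the $D$ copies of $\log\det K$ to each $j$ removes the filter again:
\be
\fl \Delta_\Omega(t)\geq\sum_{j:\,\pi_j=0}\log\det(\one+t\kappa\sigma_R)+\sum_{j:\,\pi_j>0}\;\sum_xq(x|j)\log\det\bigl(\one+t\kappa\sigma_R+t\lambda\pi_j\hat\sigma_x\bigr)\;. \label{unfilter}
\ee
For $\mu_j>0$, the matrix in each determinant is a convex combination,
\be
\one+t\kappa\sigma_R+t\lambda\pi_j\hat\sigma_x=\sum_y\frac{\kappa\,p_y}{\mu_j}\,(\one+t\mu_j\hat\sigma_y)+\frac{\lambda\pi_j}{\mu_j}\,(\one+t\mu_j\hat\sigma_x)\;,
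\ee
while the terms with $\mu_j=0$ vanish. Concavity of $\log\det$ now gives our central inequality,
\be
\fl \Delta_\Omega(t)\geq\sum_{j:\,\mu_j>0}\;\sum_xQ(x|j)\,\Delta_{\hat\sigma_x}(t\mu_j)\;,\qquad Q(x|j)=\frac{p_x\bigl(\kappa+\lambda\la j|e_x|j\ra\bigr)}{\mu_j}\;. \label{main}
\ee
The weights are non-negative and satisfy
\be
\sum_xQ(x|j)=1\;,\qquad\sum_j\mu_j\,Q(x|j)=p_x\;. \label{marg}
\ee
In words, $\Omega$ is at least as mixed as if the signal had been disentangled from $R$, leaving an output with spectrum $\mu$ and one of the conditional states $\hat\sigma_x$.

It remains to compare $\mu$ with actual outputs of $\cG$. The $\mu_j$ are the eigenvalues of $\kappa\one+\lambda\cH^c(\sigma_{\rm in})$. For a pure input $\phi$, the operators $\cH^c(\phi)$ and $\cH(\phi)$ have the same spectrum, and hence so do $\kappa\one+\lambda\cH^c(\phi)$ and $\cG(\phi)$. Write $\sigma_{\rm in}=\sum_ku_k\phi_k$ as a mixture of pure states. The trace of a concave function is concave, so
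\be
\sum_{j=1}^Df(\mu_j)\geq\sum_ku_k\,\Tr f\bigl(\cG(\phi_k)\bigr)\qquad\mbox{for every concave }f\;. \label{pure}
\ee

Now let $\cM$ be any other finite-dimensional channel, and $\rho$ a joint input for $\cG\otimes\cM$ with marginals $\rho_1$ and $\rho_2$. Take $\sigma=(\id\otimes\cM)(\rho)$. Then $\sigma_{\rm in}=\rho_1$ and $\hat\sigma_x=\cM(\rho_x)$, where the states $\rho_x=\la f_x|\rho|f_x\ra/p_x$ average to $\rho_2$. By (\ref{marg}), $\sum_{j,x}Q(x|j)\Tr(\mu_j\hat\sigma_x)=1=\Tr\Omega$. The terms linear in the trace therefore match when we insert (\ref{main}) into (\ref{entint}), and with (\ref{marg}) and (\ref{pure}) we find
\be
S\bigl((\cG\otimes\cM)(\rho)\bigr)&\geq&-\sum_j\mu_j\log\mu_j+\sum_xp_xS(\hat\sigma_x)\nonumber\\
&\geq&\sum_ku_k\,S\bigl(\cG(\phi_k)\bigr)+\sum_xp_x\,S\bigl(\cM(\rho_x)\bigr)\;. \label{super}
\ee

Recall that the Holevo information $\chi$ is the maximum, over input ensembles, of the entropy of the mean output minus the mean output entropy. Take any ensemble for $\cG\otimes\cM$, with mean $\bar\rho$. The first of these quantities is at most $S(\cG(\bar\rho_1))+S(\cM(\bar\rho_2))$. By (\ref{super}), the second is at least the sum of the mean output entropies of two separate ensembles, with means $\bar\rho_1$ and $\bar\rho_2$. Hence $\chi(\cG\otimes\cM)\leq\chi(\cG)+\chi(\cM)$, and product ensembles give equality.

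Similarly, inserting (\ref{main}) into (\ref{renlow}) gives $\Tr\Omega^\nu\geq\sum_{j,x}Q(x|j)\mu_j^\nu\,\Tr\hat\sigma_x^\nu$ for $0<\nu<1$. Equation (\ref{renhigh}) gives the reverse inequality for $1<\nu<2$, and $\nu=2$ follows by continuity. We bound $\Tr\hat\sigma_x^\nu$ by its extreme value over the outputs of $\cM$, and use (\ref{pure}) with $f(y)=y^\nu$ or $f(y)=-y^\nu$. This completes the proof of our first result.

\medskip\noindent
{\bf Additivity theorem.} {\em Let $\cG$ be a Hadamard channel followed by depolarizing noise, as in (\ref{general}), and let $\cM$ be any finite-dimensional channel. Then
\be
\chi(\cG\otimes\cM)=\chi(\cG)+\chi(\cM)\;.
\ee
The minimum output R\'enyi entropy of $\cG\otimes\cM$ is additive for every order $0<\nu\leq2$, including the von Neumann entropy.}
\medskip

\section{Capacity and decoding error}
\label{cap}
Let us return to the black hole, and consider first the simplest way to use it. The sender puts her quantum into a definite mode $i$, and the receiver counts the outgoing quanta ${\bf n}=(n_1,\ldots,n_d)$. This is a classical channel. Its transition probabilities, and their average over $i$, are
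\be
W({\bf n}|i)=r(n_i)\prod_{l=1}^dp(n_l|0)\;,\qquad\bar W({\bf n})=r(\bar n)\prod_{l=1}^dp(n_l|0)\;,
\ee
where $\bar n=\sum_ln_l/d$. They are also the eigenvalues of $\cN(|i\ra\la i|)$ and of $\cN(\one/d)$. Define the random variable
\be
\iota=\log\frac{W({\bf n}|1)}{\bar W({\bf n})}=\log\frac{r(n_1)}{r(\bar n)}\;,\qquad{\bf n}\sim W(\cdot|1)\;. \label{iota}
\ee
Its mean is
\be
C=\sum_{n=0}^\infty p(n|1)\log r(n)-\sum_{n=0}^\infty w_n\log r(n/d)\;, \label{capacity}
\ee
and we denote its variance by $v$. We have $\iota\leq\log d$ and $\la e^{-\iota}\ra\leq1$, so all moments are finite. The counts $(1,\ldots,1)$ and $(1,0,\ldots,0)$ both occur and give different values of $\iota$. Hence $v>0$, and also $C>0$, since $C$ is the relative entropy of two distinct distributions.

Let $I_L$ be the sum of $L$ independent copies of $\iota$. Draw $M$ codewords uniformly from $\{1,\ldots,d\}^L$, and let the receiver choose the unique codeword whose likelihood ratio against $\bar W^{\otimes L}$ exceeds $M/\delta$, where $0<\delta<1$. By Markov's inequality a wrong codeword passes this test with probability at most $\delta/M$. So there is a code whose average error probability obeys Shannon's bound~\cite{Shannon}
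\be
\epsilon\leq{\rm Prob}\bigl[I_L\leq\log M+\log(1/\delta)\bigr]+\delta\;. \label{direct}
\ee

We now show that no quantum code does appreciably better. Let $\rho$ be any joint state of $L$ signals. By (\ref{blocks}), the output is a direct sum over the total counts ${\bf s}=(s_1,\ldots,s_L)$ of the $L$ uses, with probabilities $w_{\bf s}=\prod_lw_{s_l}$. The sector ${\bf s}$ has dimension $d_{\bf s}=\prod_ld_{s_l}$ and contains the state $\Omega_{\bf s}=(\cN_{s_1}\otimes\cdots\otimes\cN_{s_L})(\rho)$. Let $\Omega^0_{\bf s}$ be the corresponding state when every quantum is sent in mode 1. Then
\be
\Delta_{\Omega_{\bf s}}(t)\geq\Delta_{\Omega^0_{\bf s}}(t)\qquad\mbox{for all }t\geq0\;. \label{tensor}
\ee
We prove this by induction on $L$. It is trivial for $L=0$, and a use with $s_l=0$ simply traces out its signal. Otherwise apply (\ref{main}) with $\cG=\cN_{s_1}$, and with $R$ the output of the other $L-1$ uses. Each $\hat\sigma_x$ is itself an output of those uses, so $\Delta_{\hat\sigma_x}\geq F$, where $F$ is the right-hand side of (\ref{tensor}) for $(s_2,\ldots,s_L)$. Thus $\Delta_{\Omega_{\bf s}}(t)\geq\sum_jF(t\mu_j)$. The function $F$ is concave and all pure signals give the same spectrum. By (\ref{pure}) the sum is therefore at least $\Tr F\bigl(t\,\cN_{s_1}(|1\ra\la1|)\bigr)$, which equals $\Delta_{\Omega^0_{\bf s}}(t)$.

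To turn (\ref{tensor}) into a bound on the error, we compare the output with $\bar\Omega=\cN(\one/d)^{\otimes L}$, as is usual in converse proofs~\cite{HN}. This state equals $w_{\bf s}/d_{\bf s}$ times the identity in each sector. So $\cN^{\otimes L}(\rho)=\bar\Omega X$, where $X=\bigoplus_{\bf s}d_{\bf s}\Omega_{\bf s}$ commutes with $\bar\Omega$. Summing (\ref{tensor}) over the sectors gives, for $t>0$,
\be
\fl \Tr\bar\Omega\log(\one+tX)\geq\sum_{\bf s}\frac{w_{\bf s}}{d_{\bf s}}\,\Delta_{\Omega^0_{\bf s}}(t\,d_{\bf s})=t\,\bigl\la g(te^{I_L})\bigr\ra\;,\qquad g(y)=\frac{\log(1+y)}{y}\;. \label{summed}
\ee
The equality holds because in the product case the eigenvalues of $X$ are the classical likelihood ratios.

Consider any code with input states $\rho_1,\ldots,\rho_M$, corresponding operators $X_m$, and a decoding measurement $\{\Lambda_m\}$. For $y\geq0$ and $0<\delta<1$ we have $\log(1+y)-\delta y\leq\log(1/\delta)$, that is,
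\be
y-\log(1/\delta)\leq(1+\delta)\,y-\log(1+y)\;.
\ee
The right-hand side is non-negative. Substitute $tX_m$ for $y$, multiply by $\bar\Omega$, and use $0\leq\Lambda_m\leq\one$ together with (\ref{summed}):
\be
t\,\Tr\Lambda_m\cN^{\otimes L}(\rho_m)-\log(1/\delta)\,\Tr\Lambda_m\bar\Omega\leq t\,\Bigl[1+\delta-\bigl\la g(te^{I_L})\bigr\ra\Bigr]\;.
\ee
Averaging over $m$, with $\sum_m\Lambda_m=\one$, shows that the average error probability satisfies
\be
\epsilon\geq\bigl\la g(te^{I_L})\bigr\ra-\delta-\frac{\log(1/\delta)}{tM}\;.
\ee
Choose $t=\log(1/\delta)/(\delta M)$. The function $g$ is positive, and $g(y)\geq1-y/2\geq1-\delta$ when $y\leq2\delta$. Every code therefore obeys
\be
\epsilon\geq{\rm Prob}\Bigl[I_L\leq\log M-\log\frac{\log(1/\delta)}{2\delta^2}\Bigr]-3\delta\;. \label{converse}
\ee

The bounds (\ref{direct}) and (\ref{converse}) involve the same sum of independent random variables. Let $\Phi$ be the standard normal distribution function. By the Berry--Esseen theorem, ${\rm Prob}[I_L\leq y]=\Phi\bigl((y-LC)/\sqrt{Lv}\bigr)+O(L^{-1/2})$ uniformly in $y$. With $\delta=L^{-1/2}$, the thresholds in both bounds differ from $\log M$ by $O(\log L)$, and the bounds match. If instead $\log M\geq L(C+4\theta)$ for some $\theta>0$, take $\delta=e^{-L\theta}$. The threshold in (\ref{converse}) is then at least $L(C+2\theta)-O(\log L)$. Since $\iota$ is bounded above, Chernoff's inequality makes $1-\epsilon$ exponentially small. We have arrived at our main result.

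\medskip\noindent
{\bf Capacity theorem.} {\em Let $d\geq2$ and $\beta,\gamma\neq0$. The classical capacity of the black hole channel (\ref{channel}) is the number $C$ in (\ref{capacity}). Let $M^*(L,\epsilon)$ be the largest number of messages that can be sent in $L$ uses with average error at most $\epsilon\in(0,1)$, allowing entangled codewords and joint measurements. Then
\be
\log M^*(L,\epsilon)=LC+\sqrt{Lv}\;\Phi^{-1}(\epsilon)+O(\log L)\;,
\ee
and this expansion is attained with number states and particle counting. At any rate above $C$, the probability of correct decoding decays exponentially in $L$.}
\medskip

The induction did not require the uses to have the same $d$, $\beta$ or $\gamma$. Capacities therefore add when several frequencies or partial waves are used in parallel, with one quantum in each. Entangling the signal with the input of an unrelated finite-dimensional channel $\cM$ does not help either. Because the $w_n$ are fixed, the Holevo quantity of an ensemble for $\cN\otimes\cM$ is the average over $n$ of its Holevo quantities for $\cN_n\otimes\cM$. Moreover, $\chi(\cN_n)=\log d_n-S(\cN_n(|1\ra\la1|))$ averages to $C$. The additivity theorem then gives $\chi(\cN\otimes\cM)=C+\chi(\cM)$.

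Let us look at some special cases of (\ref{capacity}). For $d=2$ and $\eta=1$ it reduces to the early-time formula of~\cite{AV}. The case called perfect absorption there is $\alpha^2=1$, for which $\eta=z$ and $r(n)=(1-z)(n+1)$. For $d=2$ we then find
\be
\fl C=\log2+(1-z)^2\sum_{n=0}^\infty z^n(n+1)\log(n+1)-\frac{(1-z)^3}{2}\sum_{n=0}^\infty z^n(n+1)(n+2)\log(n+2)\;, \label{absorb}
\ee
with $z=1/(e^{\omega/T}+1)$. This corrects the late-time value in~\cite{AV}, which was obtained from the early-time formula by a substitution and has $\log(n+1)$ in the last sum. The substitution gives the right entropy for each signal but not for their mixture, because the early-time count is shifted by one in the signal mode. The value (\ref{absorb}) is smaller. It vanishes as $T\to0$, as it should for a cold perfect absorber.

How much can one quantum carry if the number of modes is unlimited? The second sum in (\ref{capacity}) is the mean of $r(\bar n)\log r(\bar n)$ in the undisturbed Hawking radiation, where $r(\bar n)$ has mean $1$ and variance $\eta^2/(zd)$. By Jensen's inequality,
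\be
\fl 0\leq C_\infty-C\leq\log\Bigl(1+\frac{\eta^2}{z\,d}\Bigr)\;,\qquad C_\infty=\sum_np(n|1)\log\frac{p(n|1)}{p(n|0)}\;.
\ee
The capacity thus saturates at the relative entropy between the stimulated and the spontaneous spectrum of a single mode. This is the rate familiar from pulse-position modulation~\cite{Verdu}, and the capacity theorem shows that no single-quantum code in these modes can exceed it. In terms of the Shannon entropies $H_m$ of $p(\cdot|m)$,
\be
C_\infty=\gamma^2\log(1+\beta^{-2})-(H_1-H_0)\;.
\ee
The first term is the large-$d$ limit of the capacity with one quantum {\em on average}~\cite{GGCH,BA15}. The difference $H_1-H_0$ is the price of a definite particle number. It is strictly positive, because $p(\cdot|1)$ is a mixture of $p(\cdot|0)$ and a shifted convolution of $p(\cdot|0)$ with itself. The gap is at least $H_1-H_0$ for finite $d$ too, since the mean output has no more entropy than a thermal state with the same energy.

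\section{Discussion}
Earlier treatments of the black hole channel found its capacity by placing it in a class already known to be additive. That succeeds at the two ends of the range, where either the receiver or the environment obtains only the result of a measurement. In between, the radiation is a mixture of clones of the signal and pure Hawking noise, and the receiver cannot tell which he has. We have shown that this mixture is still additive. At every reflectivity the best receiver for single quanta is, to second order, an ordinary particle counter.

The additivity theorem may be of use beyond black holes. For the von Neumann entropy it contains King's theorem on the depolarizing channel~\cite{KingDep} and the additivity of Hadamard channels~\cite{KMNR,HolevoC}, as the cases $\cH=\id$ and $\lambda=1$. Other results on such compositions do not reach the channels (\ref{noisy}). Fukuda's extension of King's theorem~\cite{Fukuda} needs the first channel to have a pure output, which $\cC_n$ lacks for $n\geq2$. Br\'adler~\cite{Bradler} treated depolarized qubit cloners at one special noise level. Wu's theorem~\cite{Wu} concerns phase-covariant channels with equal input and output dimension. The theorem of Zhen and Wang~\cite{ZW} needs a qubit input or outputs of rank two, and that of Zhang and Fang~\cite{ZF} needs low noise. For $d=2$ the value (\ref{capacity}) can be deduced from~\cite{ZW}, but the finite-length statements do not follow from it. Second-order expansions with entangled codewords have recently been obtained for depolarizing channels, by approximate majorization~\cite{SWTF}, and for entanglement-breaking, Hadamard, phase-covariant and qubit-to-qubit channels~\cite{SF}. The partly reflecting black hole belongs to none of these classes.

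The passage from determinants to entropies is not new. It was used for amplitude damping by Tang {\it et al}~\cite{Tang}, and shifted determinants are compared site by site in recent work on spin alignment~\cite{Spin}. The step added here is inequality (\ref{hadineq}) with free weights, which survives the filtering in (\ref{filter}) and so carries the method from the identity channel to all Hadamard channels.

Our result has limits. We have not determined the capacity when $m\geq2$ quanta share the same $d$ modes of a partly reflecting black hole. Each sector is then a mixture of up to $m+1$ cloning machines, one for each number of surviving quanta. Lieb and Solovej's majorization theorem~\cite{LS} controls each of them, but only the term with no survivors can be absorbed as in (\ref{filter}). Nor have we treated superpositions of modes with different grey-body factors, or superpositions with the vacuum, for which the noise within a sector is no longer white. Finally, everything here is semi-classical and concerns messages that the sender has protected with a code. It does not address back-reaction or the end point of evaporation.

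Within these limits, the classical information that a black hole returns in response to single quanta is now known exactly. It is positive whenever the signal mode reaches infinity at all, and no use of entanglement by the sender can increase it.

\end{document}
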